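\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Define}{Definition}
\def\Ba{\operatorname{Ba}}
\def\Re{\operatorname{Re}}
\def\ep{\varepsilon}
\def\To{\Rightarrow}
\def\vt{\mathbin{\check\otimes}}
\def\pt{\mathbin{\hat\otimes}}
\def\E{{\mathcal E}}
\def\M{{\mathcal M}}
\def\R{{\mathbb R}}
\begin{document}
\title{When does $\ell^1$ embed in an injective tensor product?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $X$ and $Y$ be Banach spaces not containing $\ell^1$. We determine exactly when their injective tensor product contains $\ell^1$. If one of the duals has the approximation property, this happens if and only if some integral operator from $X$ to $Y^*$ is not nuclear. We show that this criterion is false in general, and give criteria valid for all $X$ and $Y$. We also show that $X^*\pt Y^*$ may contain every separable Banach space, even when both duals have the bounded approximation property. These results settle four problems of Rosenthal.
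\end{abstract}
\maketitle

\subsection*{Notations and terminology}
Scalars are real or complex. $\Ba X$ is the closed unit ball of $X$, and dual balls carry the weak* topology. $X\vt Y$ and $X\pt Y$ are the completed injective and projective tensor products; our general reference is \cite{DU}. We regard $T\in X\vt Y$ as a bilinear form on $X^*\times Y^*$. Then $T(x^*,\cdot)\in Y$, $T(\cdot,y^*)\in X$, and $X\vt Y$ is a subspace of $C(\Omega)$, where $\Omega=\Ba X^*\times\Ba Y^*$. Points of $\Omega$ are written $\omega=(x_\omega,y_\omega)$, and $\hat x(\omega)=x_\omega(x)$, $\hat y(\omega)=y_\omega(y)$.

The dual of $X\vt Y$ is the space of integral operators from $X$ to $Y^*$, with the integral norm $\|\cdot\|_I$. If $K\subset\Ba X^*$ and $L\subset\Ba Y^*$ are compact and isometrically norming, each such operator is a weak* integral $\varphi=\int x\otimes y\,d\nu$, for a measure $\nu$ on $K\times L$ with $\|\nu\|=\|\varphi\|_I$. It is \emph{nuclear} if $\varphi=\sum x_i^*\otimes y_i^*$ with $\sum\|x_i^*\|\,\|y_i^*\|<\infty$, and $\|\varphi\|_N$ is the infimum of these sums. Both notions are symmetric in $X$ and $Y$. A space has the \emph{compact approximation property} if its identity can be approximated uniformly on compact sets by compact operators; no bound on their norms is required.

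We use the $\ell^1$-Theorem \cite{Ro1}, \cite{Do}: $B$ does not contain $\ell^1$ if and only if each bounded sequence in $B$ has a weak-Cauchy subsequence. We also use Haydon's theorem \cite{Ha}, which together with Milman's theorem gives the following.
\begin{itemize}
\item[(H)] If $B$ does not contain $\ell^1$, and $K\subset\Ba B^*$ is compact and isometrically norming, then $\Ba B^*$ is the norm-closed absolutely convex hull of $K$.
\end{itemize}

Let $\Delta=\{0,1\}^{\mathbb N}$, let $[\alpha]\subset\Delta$ be the cylinder of a finite word $\alpha$, and let $D$ be the diagonal of $\Delta\times\Delta$.

\begin{Define}
A \emph{diagonal system} for $(X,Y)$ is a pair of weak* continuous maps $t\mapsto x_t\in\Ba X^*$, $t\mapsto y_t\in\Ba Y^*$ on $\Delta$ such that, for some $c>0$ and all scalar Borel measures $\rho$ on $\Delta\times\Delta$,
\begin{equation}\label{diag}
\Big\|\int x_s\otimes y_t\,d\rho(s,t)\Big\|_I\ge c\,|\rho|(D).
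\end{equation}
\end{Define}

A \emph{forest} is a countable partially ordered set $\Lambda$ in which the predecessors of each node form a finite chain. Each node $\lambda$ is given a level $|\lambda|\ge1$, which increases by one on passing to an immediate successor, and each level is finite. A \emph{branch} is an infinite maximal chain. A \emph{segment} is a chain, possibly empty or infinite, containing every node between two of its nodes. Sets are identified with their indicator functions. $P_n$ and $Q_n$ restrict a function to the levels $\le n$ and $>n$, respectively.

Suppose $K$ is a pointwise compact set of functions on $\Lambda$ which contains the segments and is stable under all $P_n$ and $Q_n$. Then $X_K$ denotes the completion of $c_{00}(\Lambda)$ under $\|f\|=\sup_{x\in K}|\sum_\lambda x(\lambda)f(\lambda)|$. The levels form a bimonotone finite-dimensional decomposition of $X_K$, and $K$ is a compact isometrically norming subset of $\Ba X_K^*$.

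\subsection*{Main results}
Problem~3 of Rosenthal's paper \cite{Ro} asks for the conditions under which $\ell^1$ embeds in $X\vt Y$. (We use the numbers of the displayed problems in \cite{Ro}.) The case of interest is that in which neither factor contains $\ell^1$. Then $\ell^1$ does not embed if one of the duals has the Radon--Nikodym property (\cite[Corollary 4]{Ro}; cf.\ \cite{L}), but it does embed if both factors are the James tree space \cite[Theorem 11]{Ro}.

For separable spaces, one of whose duals has the bounded approximation property, Theorem~6 of \cite{Ro} gives a criterion in terms of the number of operators from $X^*$ to $Y^{**}$. It also shows that, in the absence of $\ell^1$, all integral operators from $X$ to $Y^*$ are nuclear. Problem~4 asks for the converse, and Rosenthal expected a negative answer. For related duality results see \cite{HS}.

Our first theorem solves Problem~3 for arbitrary Banach spaces and answers Problem~4 affirmatively. The implication $1\To2$ is a refinement of \cite[Proposition 5]{Ro}. To our knowledge, the implications from 2, 3, 4 and 5 back to 1 are new.

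\begin{thm}\label{main}
Suppose that neither $X$ nor $Y$ contains $\ell^1$. The following are equivalent.
\begin{itemize}
\item[1.] $\ell^1$ does not embed in $X\vt Y$.
\item[2.] For all equivalent norms on $X$ and $Y$, every integral operator $\varphi:X\to Y^*$ is nuclear and $\|\varphi\|_N=\|\varphi\|_I$.
\item[3.] There is a constant $C$ such that, for all equivalent norms on $X$ and $Y$, every integral operator $\varphi:X\to Y^*$ is nuclear and $\|\varphi\|_N\le C\|\varphi\|_I$.
\item[4.] No pair of separable subspaces $X_0\subset X$, $Y_0\subset Y$ has a diagonal system.
\end{itemize}
If $X^*$ or $Y^*$ has the compact approximation property, in particular the approximation property, these are also equivalent to
\begin{itemize}
\item[5.] Every integral operator from $X$ to $Y^*$ is nuclear.
\end{itemize}
\end{thm}

After the proof we deduce the answer to Problem~6 of \cite{Ro}, on spaces of compact operators. We then show in Theorem~\ref{noap} that 5 does not imply 1 in general, and in Theorem~\ref{univ} that Problem~5 has a negative answer. Two elementary facts needed in the constructions are proved in the Appendix.

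\begin{proof}
$1\To2$. Condition 1 is unaffected by renorming. The elementary tensors $x_\omega\otimes y_\omega$ form a compact isometrically norming set for $X\vt Y$. By (H), given $\varphi$ and $0<\ep<1$, there is a finite rank $\psi$ with $\|\psi\|_N\le\|\varphi\|_I$ and $\|\varphi-\psi\|_I\le\ep\|\varphi\|_I$. Applying this to the successive remainders gives $\|\varphi\|_N\le(1-\ep)^{-1}\|\varphi\|_I$.

$2\To3$ and $2\To5$ are immediate.

$3\To4$. Condition 3 passes to subspaces: equivalent norms extend, integral forms extend with the same norm, and nuclear representations restrict. So suppose that $(X,Y)$ itself satisfies 3 and has a diagonal system. Put
\[
K=\Big\{\int x_s\,d\rho(s):\|\rho\|\le1\Big\},\qquad L=\Big\{\int y_t\,d\rho(t):\|\rho\|\le1\Big\}.
\]
For $0<\eta<1$, the sets $K+\eta\Ba X^*$ and $L+\eta\Ba Y^*$ are the dual balls of equivalent norms. (Renormings of this kind go back to \cite{FJ}.) Let $\lambda$ be an atomless probability on $D$. In the new norms, $\varphi=\int x_s\otimes y_t\,d\lambda$ has integral norm at most 1. So $\varphi=\sum c_i\,x_i^*\otimes y_i^*$, with $x_i^*,y_i^*$ in the new dual balls and $\sum|c_i|\le C+1$. Hence there is a measure $\rho=\sum c_i\,\rho_i\times\rho_i'$, with $\|\rho_i\|,\|\rho_i'\|\le1$, such that in the original norms
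\[
\Big\|\int x_s\otimes y_t\,d(\lambda-\rho)\Big\|_I\le3\eta(C+1).
\]
By Fubini's theorem, the restriction of a product measure to $D$ is purely atomic. Thus $|\lambda-\rho|(D)\ge1$, and \eqref{diag} fails for small $\eta$.

The two remaining implications start from the same lemma. For a positive measure $\mu$ on $\Omega$ and $f\in L^1(\mu)$, write $b_\mu(f)=\int f(\omega)x_\omega\,d\mu\in X^*$.
\renewcommand{\qed}{}
\end{proof}

\begin{lem}\label{seq}
Suppose that $\ell^1$ embeds in $X\vt Y$, but in neither $X$ nor $Y$. Then there are a Radon probability $\mu$ on $\Omega$, a number $0<\delta\le1$ and a sequence $(S_n)$ in $\Ba(X\vt Y)$ with the following properties.
\begin{itemize}
\item[(a)] $\int fS_n\,d\mu\to0$ for all $f\in L^1(\mu)$.
\item[(b)] $\liminf_n\int f|S_n|^2\,d\mu\ge\delta\int f\,d\mu$ for all nonnegative $f\in L^\infty(\mu)$.
\item[(c)] $S_n(x^*,y^*)\to0$ for all $x^*\in E$ and $y^*\in Y^*$, where $E$ is the norm closure of $b_\mu(L^\infty(\mu))$.
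\item[(d)] $\iint|S_n(x_\omega,y_{\omega'})|\,d\mu(\omega)\,d\mu(\omega')\to0$.
\end{itemize}
Moreover, $\{\hat x:x\in\Ba X\}$ and $\{\hat y:y\in\Ba Y\}$ are relatively compact in $L^1(\mu)$.
\end{lem}

\begin{proof}
The last assertion holds for every $\mu$, by the $\ell^1$-Theorem and dominated convergence. The adjoint of the compact operator $x\mapsto\hat x$ is $b_\mu|L^\infty(\mu)$, so $E$ is separable.

Let $(T_n)$ be equivalent to the $\ell^1$-basis, with $\|T_n\|\le1/2$. As $L^\infty[0,1]$ is injective, some operator $u:C(\Omega)\to L^\infty[0,1]$ sends $(T_n)$ to the Rademacher functions. Regarded as a map into $L^1[0,1]$, $u$ is absolutely summing. Pietsch's theorem gives a Radon probability $\mu$ and a constant $M$ with $\|uf\|_1\le M\int|f|\,d\mu$. Thus $\int|T_n-T_m|\,d\mu\ge1/M$ for $n\ne m$.

Pass to a subsequence so that $(T_n)$ converges weakly in $L^2(\mu)$ and $(T_n(x^*,\cdot))$ is weak-Cauchy in $Y$ for every $x^*\in E$. This is possible by the $\ell^1$-Theorem and the separability of $E$. Then $S_n=T_{2n}-T_{2n-1}$ satisfies (a) and (c). We may also assume that $|S_n|^2$ converges weakly in $L^2(\mu)$ to some $h$, and $\int h\,d\mu\ge M^{-2}$. Choose $\delta>0$ with $\mu\{h\ge\delta\}>0$, and replace $\mu$ by its normalized restriction to this set. This gives (b), and preserves (a) and (c).

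Finally, fix $\omega'$. The functions $\omega\mapsto S_n(x_\omega,y_{\omega'})$ belong to $\{\hat x:x\in\Ba X\}$, and by (c) they tend weakly to zero in $L^1(\mu)$. By compactness they tend to zero in norm. Now (d) follows by dominated convergence.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Below, $\zeta$ ranges over $\{1,\sqrt{-1}\}$ for complex scalars, and $\zeta=1$ for real scalars. In either case $\sum_\zeta(\Re\zeta z)^2=|z|^2$.

Not $1\To$ not 4. We may assume that $X$ and $Y$ are separable, so that $\Omega$ is metrizable. Apply Lemma~\ref{seq}; open sets will be relatively open subsets of the support of $\mu$. We build a Cantor scheme, in the manner of Stegall \cite{St}, from the following step.

\emph{Let $U_1,\dots,U_r$ be nonempty open sets, not necessarily distinct, let $\sum_{i=1}^r|d_i|=1$, and let $\eta>0$. Then there are nonempty open $V_i\subset U_i$, a tensor $T\in\Ba(X\vt Y)$ and scalars $|t_i|\le1$, with $|\sum d_it_i|>\delta/3$ and}
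\begin{equation}\label{step}
|T(x_\omega,y_{\omega'})-t_i\delta_{ij}|<\eta\qquad(\omega\in V_i,\ \omega'\in V_j).
\end{equation}

To see this, write $d_i=|d_i|\theta_i$ with $|\theta_i|=1$. Let $\mu_i$ be the normalized restriction of $\mu$ to $U_i$, and put $f_i=\Re(\zeta\theta_iS_n)$. By (b), for some $\zeta$ and infinitely many $n$,
\[
\sum_i|d_i|\int f_i^2\,d\mu_i\ge2\delta/5.
\]
By (a), $\int f_i\,d\mu_i\to0$. Choose independent random points $\omega_i\in U_i$, the law of $\omega_i$ being proportional to $(1+f_i)\mu_i$. The expectation of $f_i(\omega_i)$ is $\int f_i^2\,d\mu_i+o(1)$. The densities of these laws with respect to $\mu$ stay bounded, so by (d) the expectation of $|S_n(x_{\omega_i},y_{\omega_j})|$ tends to zero for $i\ne j$. Hence, for some $n$ and some choice of the points,
\[
\sum_i|d_i|f_i(\omega_i)-\eta^{-1}\sum_{i\ne j}|S_n(x_{\omega_i},y_{\omega_j})|>\delta/3.
\]
The first sum is at most 1, so the second is less than $\eta$. Take $T=S_n$, $t_i=S_n(\omega_i)$, and small neighborhoods $V_i$ of the $\omega_i$. This proves the step.

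Apply the step successively to the members of a finite $\delta/12$-net of the unit sphere of $\ell^1_r$, shrinking the open sets each time. We obtain a single family $(V_i)$ such that, for \emph{every} scalar vector $(d_i)$, \eqref{step} holds for some $T$ and $(t_i)$ with $|\sum d_it_i|\ge(\delta/4)\sum|d_i|$. This property survives further shrinking.

We can therefore choose inductively nonempty open sets $V_\alpha$, $\alpha\in\{0,1\}^n$, which have this property with $\eta=1/n$, have diameter less than $1/n$, and satisfy $\overline{V_{\alpha0}}\cup\overline{V_{\alpha1}}\subset V_\alpha$. For $t\in\Delta$ let $(x_t,y_t)$ be the point of $\bigcap_nV_{t|n}$. It depends continuously on $t$. Given $\rho$, take $d_\alpha=\rho([\alpha]\times[\alpha])$ and test against the corresponding $T$. This gives
\[
\Big\|\int x_s\otimes y_t\,d\rho\Big\|_I\ge\frac\delta4\sum_{\alpha\in\{0,1\}^n}|\rho([\alpha]\times[\alpha])|-\frac{\|\rho\|}n.
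\]
As $n\to\infty$ the sum tends to $|\rho|(D)$, which proves \eqref{diag}.

Not $1\To$ not 5. By symmetry, assume that $Y^*$ has the compact approximation property. We again apply Lemma~\ref{seq}, and now form a Riesz product. Let $\M_k$ consist of $1$ and all products of at most $k$ functions of the form $\hat x$, $\hat y$ ($x\in\Ba X$, $y\in\Ba Y$) or their conjugates. Each $\M_k$ is relatively compact in $L^1(\mu)$. By the Stone--Weierstrass theorem, $\bigcup_k\M_k$ spans a dense subspace of $C(\Omega)$.

Put $\ep=\delta/20$ and $g_0=1$. We choose inductively $R_k=\zeta_kS_{n_k}$, with $n_k\ge k$, and put $f_k=\Re R_k$ and $g_k=g_{k-1}(1+f_k)\ge0$, so that
\begin{gather}
\Big|\int fg_{k-1}f_k\,d\mu\Big|\le\ep2^{-k}\quad\text{for all }f\in\M_k\cup\{f_1,\dots,f_{k-1}\},\label{r1}\\
\int g_{k-1}f_k^2\,d\mu\ge\delta/5.\label{r2}
\end{gather}
Indeed, \eqref{r1} holds for all large $n_k$, since the convergence in (a) is uniform on compact sets. Its earlier instances with $f=1$ give $\int g_{k-1}\,d\mu\ge1-\ep\ge1/2$. So (b) gives \eqref{r2} for large $n_k$ and a suitable $\zeta_k$.

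By \eqref{r1}, the measures $g_k\mu$ have mass at most $1+\ep$ and converge weak* to a positive Radon measure $\nu$. Put $\varphi=\int x_\omega\otimes y_\omega\,d\nu$. Then
\begin{equation}\label{r3}
\Re\langle\varphi,R_k\rangle=\int f_k\,d\nu\ge\int f_kg_k\,d\mu-\ep2^{-k}\ge\delta/5-\ep\ge\delta/10.
\end{equation}
If $f\in\M_j$ and $k>j$, then $f\hat x\in\M_k$ for all $x\in\Ba X$. Hence \eqref{r1} also gives $\|b_\mu(fg_k)-b_\mu(fg_{k-1})\|\le\ep2^{-k}$. Thus $b_\nu(f)$ is the \emph{norm} limit of the $b_\mu(fg_k)$, and so lies in $E$. By density,
\begin{equation}\label{r4}
b_\nu(f)\in E\quad\text{for all }f\in L^1(\nu).
\end{equation}

Suppose that $\varphi$ is nuclear, and write $\varphi=\sum x_i^*\otimes y_i^*$ with $\sum\|x_i^*\|<\infty$ and $\|y_i^*\|\to0$. There is a compact operator $P$ on $Y^*$ with
\[
\|\varphi-P\varphi\|_I\le\sum\|x_i^*\|\,\|y_i^*-Py_i^*\|<\delta/40.
\]
On the other hand, $\varphi x=W\hat x$, where $W:L^1(\nu)\to Y^*$ is given by $Wf=\int f(\omega)y_\omega\,d\nu$. The compact operator $PW$ has a Bochner integrable density $G:\Omega\to Y^*$ \cite[Chapter III]{DU}, and so $\langle P\varphi,T\rangle=\int T(x_\omega,G(\omega))\,d\nu$. Choose a simple function $\sum_l1_{A_l}w_l^*$ within $\delta/40$ of $G$ in $L^1(\nu;Y^*)$. Then $\psi=\sum_lb_\nu(1_{A_l})\otimes w_l^*$ satisfies $\|\varphi-\psi\|_I<\delta/20$. By \eqref{r4} and (c), $\langle\psi,R_k\rangle\to0$. This contradicts \eqref{r3}.
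\end{proof}

\subsection*{Remarks} $\quad$

1. Consider the spaces $JT_p$ and $JT_q$ of \cite[Theorem 11]{Ro}, with $p^*\le q$. The tensors $\sum_{|\alpha|=n}\theta_\alpha e_\alpha\otimes e_\alpha$, $|\theta_\alpha|=1$, have norm one, so the branch functionals form a diagonal system. By Theorem~\ref{main}, this is the only way in which $\ell^1$ can appear in $X\vt Y$ without appearing in a factor.

2. The proof of $5\To1$ works with weakly compact $P$, since weakly compact operators on $L^1(\nu)$ also have Bochner densities.

3. Problem~6 of \cite{Ro} asks whether the space $K(X)$ of compact operators must omit $\ell^1$ when $X^*$ has the bounded approximation property and all integral operators on $X^*$ are nuclear. The example $X=c_0$ shows that one has to assume that $X^*$ omits $\ell^1$. This is the only obstruction.

\begin{cor}\label{compact}
Let $X^*$ have the approximation property. Then $\ell^1$ does not embed in $K(X)$ if and only if $\ell^1$ does not embed in $X^*$ and every integral operator on $X^*$ is nuclear.
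\end{cor}

\begin{proof}
We have $K(X)=X^*\vt X$, and this space contains $X^*$. If $X^*$ omits $\ell^1$, so does $X$, for otherwise $X^*$ would contain $L^1$ (see the Appendix of \cite{Ro}). Apply Theorem~\ref{main} to the pair $(X^*,X)$.
\end{proof}

We next show that the approximation hypothesis in Theorem~\ref{main} can be neither omitted nor transferred from the duals to the spaces themselves.

\begin{thm}\label{noap}
There are Banach spaces $X$ and $Y$, with bimonotone finite-dimensional decompositions and not containing $\ell^1$, such that every integral operator from $X$ to $Y^*$ is nuclear and yet $\ell^1$ embeds in $X\vt Y$.
\end{thm}

The spaces are variants of the James tree space \cite{J}. We arrange that, up to nuclear terms, an integral operator depends only on its values at one $\ell^1$-sequence of traces, and that every possible sequence of values is attained by a nuclear operator. The telescoping sum of normalized traces in Lemma~\ref{chain} follows the idea of Enflo \cite{En}, Davie \cite{Da} and Szankowski \cite{Sz}. The use of lacunary scales comes from Maurey and Rosenthal \cite{MR}.

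Let $\Lambda$ consist of the pairs $(r,w)$ of finite $0$--$1$ words with $w$ nonempty. Put $(r,w)\le(r,w')$ if $w'$ extends $w$. The level of $(r,w)$ is the sum of the lengths $|r|+|w|$, and its \emph{color} is the last letter of $w$. Let $\Lambda_0$ be the set of minimal nodes. The branches of $\Lambda$ are the sets
\[
\gamma(r,a)=\{(r,a_{k+1}\cdots a_n):n>k\},\qquad k=|r|,\quad a\in\Delta.
\]
The node of level $n$ on $\gamma(r,a)$ has color $a_n$, and distinct branches have finite intersection. For $c\in\{0,1\}$ let $T_n^c=\sum e_\lambda\otimes e_\lambda$, summed over the nodes of level $n$ and color $c$.

Call the following pairs $(A,B)$ of sets of functions on $\Lambda$ \emph{admissible}.
\begin{itemize}
\item[(i)] $A$ consists of the segments contained in $U$, and $B$ of the segments disjoint from $U$. Here $U$ is $\emptyset$, $\Lambda$, $\Lambda_0$, $\Lambda\setminus\Lambda_0$, or a cone $\{\lambda':\lambda'\ge\lambda\}$.
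\item[(ii)] $(A,B)$ is $(F^+,F^-)$ or $(F^-,F^+)$, where, for fixed $p,b,c\in\{0,1\}$, the set $F^\pm$ consists of the functions
\[
\gamma(r,a)\pm\gamma(rb,a),\qquad|r|\equiv p\ (\mathrm{mod}\ 2),\quad a_{|r|+1}=c,
\]
restricted to arbitrary intervals of levels contained in $(|r|+1,\infty)$.
\end{itemize}
All these sets are pointwise compact, contain $0$, and are stable under $P_n$ and $Q_n$. Their members have values in $\{0,\pm1\}$, with at most two nonzero values on each level. Moreover,
\begin{equation}\label{iso}
T_n^0(u,v)=T_n^1(u,v)=0\qquad(u\in A,\ v\in B,\ n\ge1).
\end{equation}
This is clear in case (i). In case (ii), let $u$ and $v$ come from $(r,a)$ and $(r',a')$. By parity their supports are disjoint unless $r=r'$. If $r=r'$, then $a_{|r|+1}=a'_{|r|+1}$. So at a level $n>|r|+1$, the branches $\gamma(r,a)$, $\gamma(r,a')$ meet exactly when $\gamma(rb,a)$, $\gamma(rb,a')$ do. The two common nodes then have the same color, and their contributions cancel.

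Call \emph{special} the sixteen pairs in (ii) and the two pairs in (i) with $U=\Lambda_0$ or $\Lambda\setminus\Lambda_0$. Choose a sequence $(A_j,B_j)_{j\ge1}$ of admissible pairs whose odd terms run cyclically through the eighteen special pairs, and in which every admissible pair occurs infinitely often. Let $m_j=2^{2^j}$ for $j\ge1$. Let $m_0=1$, and let $A_0=B_0$ be the set of all segments. Put
\[
K_j=\Big\{m_j^{-1/3}\sum_{i=1}^{m_j}\pm u_i:\ u_i\in A_j\text{ disjointly supported}\Big\},\qquad K=\bigcup_{j\ge0}K_j.
\]
Define $L_j$ and $L$ in the same way from $B_j$. The sets $K_j$ and $L_j$ are compact and tend uniformly to $0$, so $K$ and $L$ are compact. We take $X=X_K$ and $Y=X_L$.

Neither space contains $\ell^1$, by Proposition~\ref{tame}; its second hypothesis follows from the pairs with $U=\Lambda$ and $U=\emptyset$. We claim that
\begin{equation}\label{Tbound}
\|T_n^c\|_{X\vt Y}\le2.
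\end{equation}
Let $x\in K_j$ and $y\in L_l$. If $j=l\ge1$, use \eqref{iso}. The case $j=l=0$ is trivial. If $j<l$, then on each level $x$ has $\ell^1$-norm at most $2m_j^{2/3}$, while $|y|\le m_l^{-1/3}\le m_j^{-2/3}$. The case $j>l$ is symmetric. This proves \eqref{Tbound}. Since $T_n^1(\gamma(\emptyset,a),\gamma(\emptyset,a))=a_n$ for every $a\in\Delta$, the sequence $(T_n^1)$ is equivalent to the $\ell^1$-basis.

It remains to show that all integral operators are nuclear. For $k\ge0$ put
\[
\psi_k(a)=2^{-k}\sum_{|r|=k}\gamma(r,a)\otimes\gamma(r,a),\qquad
\tau_{k+1}^c=2^{-k}\sum_{|r|=k}e_{(r,c)}\otimes e_{(r,c)},
\]
and let $\tau(a)=\sum_{n\ge1}\tau_n^{a_n}$. Such series are first understood as bilinear forms on $c_{00}(\Lambda)$, where they reduce to finite sums.

\begin{lem}\label{chain}
There are numbers $\ep_k\to0$ such that, for all $a\in\Delta$ and $k\ge0$,
\[
\Big\|\psi_k(a)-\tau(a)+\sum_{n\le k}\tau_n^{a_n}\Big\|_N\le\ep_k.
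\]
In particular, $\tau(a)$ is nuclear and $\|\tau(a)\|_N\le C_0:=1+\ep_0$.
\end{lem}

\begin{proof}
Let $(A,B)$ be special. Suppose that $u_1,\dots,u_{2^k}\in A$ are disjointly supported, and that so are $v_1,\dots,v_{2^k}\in B$. If $2^k\ge m_{36}$, then $(A,B)$ occurs among the last 36 indices $j$ with $m_j\le2^k$. The corresponding $m=m_j$ divides $2^k$, and $m\ge2^{k/2^{36}}$. With independent random signs $\sigma_i$,
\begin{equation}\label{boost}
\frac1m\sum_{i=1}^mu_i\otimes v_i=m^{-1/3}\,\mathbb E\Big(m^{-1/3}\sum_{i=1}^m\sigma_iu_i\Big)\otimes\Big(m^{-1/3}\sum_{i=1}^m\sigma_iv_i\Big),
\end{equation}
and the two factors lie in $K_j$ and $L_j$. Splitting into groups of $m$ terms, we get
\begin{equation}\label{avg}
\Big\|2^{-k}\sum_{i=1}^{2^k}u_i\otimes v_i\Big\|_N\le2^{-\kappa k},\qquad\kappa=2^{-36}/3.
\end{equation}
For the finitely many smaller $k$, the left side is at most 4.

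Fix $a$. For $|r|=k$ write $\gamma(r,a)=f_r+g_r$, where $f_r$ is the first node, and put $u^\pm_{rb}=g_r\pm\gamma(rb,a)$. Then
\begin{equation}\label{polar}
g_r\otimes g_r-\gamma(rb,a)\otimes\gamma(rb,a)=\tfrac12(u^+_{rb}\otimes u^-_{rb}+u^-_{rb}\otimes u^+_{rb}).
\end{equation}
Consequently $\delta_k:=\psi_k(a)-\tau_{k+1}^{a_{k+1}}-\psi_{k+1}(a)$ equals
\[
2^{-k}\sum_{|r|=k}\Big(f_r\otimes g_r+g_r\otimes f_r+\frac14\sum_{b=0}^1(u^+_{rb}\otimes u^-_{rb}+u^-_{rb}\otimes u^+_{rb})\Big).
\]
Each of the six averages over $r$ is of the kind in \eqref{avg}. So the norms $\|\delta_k\|_N$ are bounded by a summable sequence independent of $a$. Since $\psi_l(a)$ vanishes on the levels $\le l$, telescoping gives $\psi_k(a)-\sum_{n>k}\tau_n^{a_n}=\sum_{l\ge k}\delta_l$.
\end{proof}

For an integral form $\varphi$ write $Q_n\varphi=\varphi\circ(Q_n\otimes Q_n)$. Let $\E$ be the closed subspace of those $\varphi$ for which $\|Q_n\varphi\|_I\to0$, and write $\varphi\equiv\psi$ if $\varphi-\psi\in\E$. For a scalar measure $\rho$ on $\Delta$, put $\tau(\rho)=\int\tau(a)\,d\rho(a)$.

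\begin{lem}\label{diffuse}
Let $\rho$ be a finite positive Borel measure on the set of pairs of branches, both of whose marginals are atomless. Then $\int\gamma\otimes\gamma'\,d\rho\equiv\tau(\rho_0)$ for some finite measure $\rho_0$ on $\Delta$.
\end{lem}

\begin{proof}
We begin with the following observation.

$(*)$ \emph{Let $(A,B)$ be admissible, and let $(u,v)$ be a random element of $A\times B$. Suppose that, for an independent copy $(u',v')$, almost surely the supports of $u,u'$ have finite intersection, and so do those of $v,v'$. Then $\varphi=\mathbb E\,u\otimes v$ lies in $\E$.}

Indeed, let $(A,B)=(A_j,B_j)$ and $m=m_j$, and take $m$ independent copies $(u_i,v_i)$. Apply \eqref{boost} to $Q_nu_i$ and $Q_nv_i$, and take expectations. The left side becomes $Q_n\varphi$. The factors on the right are bounded independently of $n$, and they lie in $K_j$ and $L_j$ with probability tending to 1 as $n\to\infty$. Hence $\limsup_n\|Q_n\varphi\|_I\le m^{-1/3}$. As $m$ can be arbitrarily large, $(*)$ follows.

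The part of $\rho$ on $\{\gamma\ne\gamma'\}$ is a countable sum of measures, each carried by a set $\{\lambda\in\gamma,\ \lambda\notin\gamma'\}$. Let $U$ be the cone of $\lambda$. Applying $(*)$ to $u=\gamma\cap U$ and $v=\gamma'$ shows that each of these measures contributes an element of $\E$.

The part of $\rho$ on $\{\gamma=\gamma'\}$ is a countable sum of images of atomless measures on $\Delta$, with summable masses, under maps $a\mapsto(\gamma(r,a),\gamma(r,a))$. Fix one such measure $\rho_0$, and for \emph{every} word $r$ put $\varphi_r=\int\gamma(r,a)\otimes\gamma(r,a)\,d\rho_0$. It suffices to prove that $\varphi_r\equiv\tau(\rho_0)$.

Split $\rho_0$ according to the value of $a_{|r|+1}$, and apply $(*)$ to the two terms on the right of \eqref{polar}. This gives $\varphi_r\equiv\varphi_{rb}$ for $b=0,1$. So all the $\varphi_r$ are congruent, and therefore $\varphi_r\equiv\int\psi_k(a)\,d\rho_0$ for every $k$. By Lemma~\ref{chain}, the distance from $\varphi_r-\tau(\rho_0)$ to $\E$ is at most $\ep_k\|\rho_0\|$. Let $k\to\infty$.
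\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{noap}]
We need three estimates for nuclear norms.

First, if $x$ and $y$ are measurable functions with values in the dual balls, and one of them takes only countably many values, then summing over these values gives
\begin{equation}\label{n1}
\Big\|\int x\otimes y\,d\nu\Big\|_N\le\|\nu\|.
\end{equation}

Second, represent an integral $\varphi$ by a measure on $K\times L$. Since $P_nK$ and $P_nL$ are countable, \eqref{n1} and the identity $x\otimes y-Q_nx\otimes Q_ny=P_nx\otimes y+Q_nx\otimes P_ny$ give $\|\varphi-Q_n\varphi\|_N\le2\|\varphi\|_I$. If $\varphi\in\E$, the remainder $Q_n\varphi$ is in $\E$ and can be made arbitrarily small. Iterating, we get
\begin{equation}\label{n2}
\|\varphi\|_N\le3\|\varphi\|_I\qquad(\varphi\in\E).
\end{equation}

Third, there is a constant $C_1$ such that
\begin{equation}\label{n3}
\varphi\equiv\tau(\rho)\ \text{ for some }\rho\quad\text{implies}\quad\|\varphi\|_N\le C_1\|\varphi\|_I.
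\end{equation}
To prove this, let $\|\varphi\|_I=1$, $\beta=\rho(\Delta)$ and $\beta_n=\rho\{a:a_n=1\}$. Then
\[
\tau(\rho)=\beta\tau(0)+\sum_n\beta_n(\tau_n^1-\tau_n^0),\qquad
\langle\tau(\rho),T_n^1\rangle=\beta_n,\qquad\langle\tau(\rho),T_n^0\rangle=\beta-\beta_n.
\]
Members of $\E$ tend to zero along $(T_n^c)$. So \eqref{Tbound} gives $\limsup|\beta_n|\le2$ and $|\beta|\le4$. Replacing finitely many $\beta_n$ by $0$, we obtain a form $\tau'\equiv\varphi$ with all $|\beta_n|\le3$. Now if $0\le t_n\le1$ has binary expansion $\sum_{l\ge1}2^{-l}a^l_n$, then
\[
\sum_nt_n(\tau_n^1-\tau_n^0)=\sum_l2^{-l}\big(\tau(a^l)-\tau(0)\big),
\]
which has nuclear norm at most $2C_0$. Splitting $(\beta_n)$ into four nonnegative sequences gives $\|\tau'\|_N\le28C_0$. Applying \eqref{n2} to $\varphi-\tau'$ proves \eqref{n3}.

Every measure on $K\times L$ is a combination of four positive measures, and each of these is a countable sum of positive measures carried by sets $K_j\times L_l$. It therefore suffices to show that, for a positive $\nu$ on one such set,
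\begin{equation}\label{goal}
\Big\|\int x\otimes y\,d\nu\Big\|_N\le(2+C_1)\|\nu\|.
\end{equation}
Lift $\nu$ to the compact space of representations $x=m_j^{-1/3}\sum\pm u_i$, $y=m_l^{-1/3}\sum\pm v_i$. Let $\mathcal D$ consist of the finitely supported members of $A_j\cup B_l$ and the atoms of the distributions of the $u_i$ and $v_i$. This set is countable. Write $x=x'+x''$, where $x'$ collects the terms with $u_i\in\mathcal D$, and similarly $y=y'+y''$. Then $x',x''\in K_j$ and $y',y''\in L_l$, and $x',y'$ take countably many values. By \eqref{n1}, the integrals of $x'\otimes y$ and $x''\otimes y'$ have nuclear norm at most $\|\nu\|$.

The remaining term $\varphi''=\int x''\otimes y''\,d\nu$ has integral norm at most $\|\nu\|$. It is a finite linear combination of integrals of $u_i\otimes v_{i'}$ over subsets of $\{u_i,v_{i'}\notin\mathcal D\}$. Outside a finite set of nodes, each such $u_i$ or $v_{i'}$ equals a branch, or a sum or difference of two branches. By dominated convergence, the finitely supported discrepancies contribute an element of $\E$. A given branch arises in this way from only countably many members of $A_j\cup B_l$, so the branches which occur have atomless distributions. By Lemma~\ref{diffuse}, $\varphi''\equiv\tau(\rho)$ for some $\rho$. Now \eqref{n3} gives \eqref{goal}.
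\end{proof}

We turn to Problem~5 of \cite{Ro}: if $L^1$ embeds in $X^*\pt Y^*$, must it embed in $X^*$ or $Y^*$? An affirmative answer was proposed there as a route to Problem~4. For factors which are not duals, \cite{Ro} gives a counterexample, and Bourgain and Pisier \cite{BP} found $c_0$ in a projective tensor product of spaces with the Radon--Nikodym property. We show that the answer for duals is negative, even under the approximation hypothesis of Problem~4.

\begin{thm}\label{univ}
Let $Z$ have a basis $(z_n)$, and let $Z_*$ be the closed span of the biorthogonal functionals $(z_n^*)$. There are separable spaces $X$ and $Y$ with the following properties.
\begin{itemize}
\item[1.] Neither $X$ nor $Y$ contains $\ell^1$.
\item[2.] $X^*$ and $Y^*$ have the bounded approximation property.
\item[3.] $Z$ embeds in $X^*\pt Y^*$, and $Z_*$ is isomorphic to a complemented subspace of $X\vt Y$.
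\end{itemize}
\end{thm}

\begin{proof}
We may assume that $(z_n)$ is normalized and bimonotone. Let $C_n$ be a finite $2^{-n}$-net of the closed unit ball of the scalars, with $1\in C_n$ and $0\notin C_n$. Put $\eta_n=2^{-n}\min\{|c|:c\in C_n\}$.

We construct a forest $\Lambda$ level by level. A node $\alpha$ of level $n$ will carry a scalar $c_\alpha\in C_n$ and a unit vector $v_\alpha\in\R^{N_n}$. Put $z_\alpha=\sum_{\beta\le\alpha}c_\beta z_{|\beta|}$. To start, use an auxiliary root of level $0$, not belonging to $\Lambda$, with $z_\alpha=0$. Given level $n-1$, consider the pairs $(\alpha,c)$ with $|\alpha|=n-1$, $c\in C_n$ and $\|z_\alpha+cz_n\|\le2$. To each such pair assign a regular simplex in $\R^{N_n}$. For each vertex $v$ of this simplex, give $\alpha$ an immediate successor carrying $c$ and $v$. By Proposition~\ref{simplex}, we can choose $N_n$ and the simplices so that
\begin{equation}\label{gram}
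\Big(\sum_{|\alpha|=|\beta|=n,\ \alpha\ne\beta}|\langle v_\alpha,v_\beta\rangle|^6\Big)^{1/6}\le\eta_n.
\end{equation}
No level is empty, since one may always use coefficients with $|c_k|\le2^{-k}$.

Let $K$ be the set of all sums $\sum_i\lambda_is_i$, where $\|\lambda\|_{6/5}\le1$ and the segments $s_i$ are pairwise incomparable, that is, no node of one is comparable with a node of another. (Compare the Baire sums of \cite{AD}.) This set is pointwise compact. Indeed, arrange the $|\lambda_i|$ in decreasing order, so that $|\lambda_i|\le i^{-5/6}$, and pass to a subsequence along which each $\lambda_i$ and each $s_i$ converges. The space $W=X_K$ does not contain $\ell^1$, by Proposition~\ref{tame}.

Let $H_n$ be the scalar space of dimension $N_n$, with its standard bilinear form $\langle\cdot,\cdot\rangle$, and let $H$ be the algebraic direct sum of the $H_n$. For the two weights $w_\alpha=1$ and $w_\alpha=c_\alpha$, map $H$ into $W$ by
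\[
(h_n)\longmapsto\big(w_\alpha\langle h_{|\alpha|},v_\alpha\rangle\big)_{\alpha\in\Lambda}.
\]
Both maps are injective. Let $X$ and $Y$ be the closures of their respective ranges. Then 1 holds. We regard $H$ as a dense subspace of each space, and also, through $\langle\cdot,\cdot\rangle$, as a subspace of each dual. A segment $s$ restricts to $\sum_{\alpha\in s}v_\alpha$ on $X$, and to $\sum_{\alpha\in s}c_\alpha v_\alpha$ on $Y$.

The proof of 2 is the same for both spaces. By (H), applied to $W$, the finite segments and the branches span a dense subspace of the dual. For a branch $\gamma$, let $\gamma_k$ be its node of level $k$, and put $h_{\gamma,k}=v_{\gamma_k}/w_{\gamma_k}\in H_k$. On a single level the norm of $W$ is the $\ell^6$-norm. So by \eqref{gram}, the image of $h_{\gamma,k}$ in $W$ is within $2^{-k}$ of $e_{\gamma_k}$. It follows that $\gamma^\#(x^*)=\lim_kx^*(h_{\gamma,k})$ exists for every $x^*$. This functional is $1$ on $\gamma$, and $0$ on the other branches and on finite segments. It also follows that, for a finite set $F$ of branches,
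\[
\big\|(\gamma^\#(x^*))_{\gamma\in F}\big\|_{6/5}\le\|x^*\|.
\]
For large $n$ the segments $Q_n\gamma$, $\gamma\in F$, are pairwise incomparable. Hence the finite rank operator
\[
x^*\longmapsto P_nx^*+\sum_{\gamma\in F}\gamma^\#(x^*)\,Q_n\gamma
\]
has norm at most 2. It fixes the members of $F$ and all segments supported on the levels $\le n$. This proves 2.

For 3, let $(e_i)$ be the standard basis of $H_n$, and put
\[
T_n=\sum_ie_i\otimes e_i\in X\otimes Y,\qquad\tau_n=N_n^{-1}\sum_ie_i\otimes e_i\in X^*\otimes Y^*.
\]
Then $\langle\tau_m,T_n\rangle=\delta_{mn}$. We claim that, for all finite sums,
\begin{equation}\label{two}
\Big\|\sum b_nT_n\Big\|_{X\vt Y}\le3\Big\|\sum b_nz_n^*\Big\|,\qquad
\Big\|\sum a_n\tau_n\Big\|_{X^*\pt Y^*}\le2\Big\|\sum a_nz_n\Big\|.
\end{equation}

Let $z^*=\sum b_nz_n^*$ have norm 1, so that $|b_n|\le1$. Let $x=\sum\lambda_is_i$ and $y=\sum\mu_jt_j$ belong to $K$. The value of $\sum b_nT_n$ at their restrictions to $X$ and $Y$ is
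\[
\sum_nb_n\sum_{|\alpha|=|\beta|=n}x(\alpha)y(\beta)c_\beta\langle v_\alpha,v_\beta\rangle.
\]
On each level, $x$ and $y$ have $\ell^{6/5}$-norm at most 1. By H\"older's inequality and \eqref{gram}, the terms with $\alpha\ne\beta$ contribute at most $\sum\eta_n\le1$. The terms with $\alpha=\beta$ give
\[
\sum_{i,j}\lambda_i\mu_j\sum_{\alpha\in s_i\cap t_j}b_{|\alpha|}c_\alpha.
\]
Each inner sum is the value of $z^*$ at an interval of the expansion of some $z_\alpha$, so it has modulus at most 2. By incomparability, each $s_i$ meets at most one $t_j$, and conversely. So these terms contribute at most $2\|\lambda\|_2\|\mu\|_2\le2$. This proves the first inequality.

Next let $c_n\in C_n$, $n\le d$, satisfy $\|\sum_{n\le d}c_nz_n\|\le2$. Choose a random chain $\alpha_1<\dots<\alpha_d$ by picking $v_{\alpha_n}$ uniformly from the simplex assigned to $(\alpha_{n-1},c_n)$. Given the earlier choices, $v_{\alpha_n}$ has mean $0$, and $v_{\alpha_n}\otimes v_{\alpha_n}$ has mean $\tau_n$. Therefore
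\[
\sum_{n\le d}c_n\tau_n=\mathbb E\Big(\sum_{n\le d}v_{\alpha_n}\Big)\otimes\Big(\sum_{n\le d}c_nv_{\alpha_n}\Big).
\]
Both factors are restrictions of a segment, so this tensor has projective norm at most 1. Also $\|\tau_n\|\le1$: average $v\otimes v$ over the simplex assigned to a pair $(\alpha,1)$, where $|\alpha|=n-1$ and $\|z_\alpha\|\le1$. Now if $\|\sum_{n\le d}a_nz_n\|\le1$, choose $c_n\in C_n$ with $|c_n-a_n|\le2^{-n}$. Then $\|\sum c_nz_n\|\le2$, and so $\|\sum a_n\tau_n\|\le1+\sum2^{-n}\le2$. This proves \eqref{two}.

Thus $Jz_n=\tau_n$ and $Uz_n^*=T_n$ define operators $J:Z\to X^*\pt Y^*$ and $U:Z_*\to X\vt Y$, with $\langle Jz,Uz^*\rangle=z^*(z)$. As $Z_*$ isometrically norms $Z$, we have $\|Jz\|\ge\|z\|/3$. Define $V:X\vt Y\to Z^*$ by $(VT)(z)=\langle Jz,T\rangle$. It maps $H\otimes H$, and hence all of $X\vt Y$, into $Z_*$. Since $VU$ is the identity, 3 follows.
\end{proof}

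\begin{cor}
There are separable spaces $X$ and $Y$ such that $X^*$ and $Y^*$ have the bounded approximation property and do not contain $L^1$, while
\begin{itemize}
\item[1.] every separable Banach space embeds in $X^*\pt Y^*$;
\item[2.] every separable Banach space with the bounded approximation property is isomorphic to a complemented subspace of $X\vt Y$.
\end{itemize}
\end{cor}

\begin{proof}
Pe{\l}czy\'nski \cite{P1}, \cite{P2} constructed a space with a basis $(u_n)$ which contains a complemented isomorph of every separable space with the bounded approximation property. Apply Theorem~\ref{univ} to the direct sum of $C[0,1]$ and the closed span of $(u_n^*)$. The dual of a space without $\ell^1$ does not contain $L^1$, by \cite[Theorem 1, $1\To7$]{Ro}.
\end{proof}

\appendix
\section*{Appendix}

The first result is the usual argument for James tree spaces, in the form used above.

\begin{prop}\label{tame}
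Let $X_K$ be defined on a forest. Suppose that
\begin{itemize}
\item[(i)] $K$ lies in the norm-closed span of the segments in $X_K^*$;
\item[(ii)] for infinitely many $m$, any $m$ distinct branches satisfy $\|Q_n\sum_{i=1}^m\pm\gamma_i\|\le m^{5/6}$ for all choices of signs and all large $n$.
\end{itemize}
Then $X_K$ does not contain $\ell^1$.
\end{prop}

\begin{proof}
Otherwise there is a normalized sequence $(f_k)$, supported on successive intervals of levels, with no weak-Cauchy subsequence. Given $\ep>0$, choose $m$ as in (ii) with $2m^{5/6}<\ep m$. If $\gamma_i(f_k)\to c_i$ along a subsequence for $m$ distinct branches, then (ii) gives $\sum|c_i|\le2m^{5/6}$. So the $|c_i|$ cannot all exceed $\ep$. After fewer than $m$ passages to subsequences, we thus obtain a finite set of branches on which $\gamma(f_k)$ converges, while $\limsup_k|\gamma(f_k)|\le\ep$ for all other branches.

Diagonalizing over $\ep=1,1/2,\dots$ gives a subsequence which converges on every branch. It then converges on every segment, and by (i) on all of $K$. By the Riesz representation theorem and dominated convergence it is weak-Cauchy, a contradiction.
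\end{proof}

A \emph{regular simplex} in $\R^N$ is a set of $N+1$ unit vectors with mutual inner products $-1/N$. Over its vertices, $v$ has mean $0$ and $v\otimes v$ has mean $N^{-1}\sum e_i\otimes e_i$.

\begin{prop}\label{simplex}
Given $M\in\mathbb N$ and $\eta>0$, there are $N$ and $M$ regular simplices in $\R^N$ whose vertices $(v_\alpha)$, listed together, satisfy $\sum_{\alpha\ne\beta}|\langle v_\alpha,v_\beta\rangle|^6\le\eta^6$.
\end{prop}

\begin{proof}
Take $M$ independent Haar-distributed orthogonal images of one regular simplex. For vertices of different simplices,
\[
\mathbb E\,\langle v_\alpha,v_\beta\rangle^6=\frac{15}{N(N+2)(N+4)}.
\]
For distinct vertices of the same simplex the sixth power is $N^{-6}$. The expected sum is thus at most $15M^2(N+1)^2N^{-3}$, which tends to $0$ as $N\to\infty$.
\end{proof}

\end{document}
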